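\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bb}{\overline{b}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof and a correction of the central limit theorem for a spatial-temporal covariance estimator}
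\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tests for spatial-temporal separability of Bai, Dette and Yuan rest on a central limit theorem for a kernel estimator of the covariance, conditional on random sampling locations. We give a short proof of asymptotic normality for this estimator. The locations are added one at a time, and the main error term is controlled by the Cauchy--Schwarz inequality. No blocking, coupling or martingale limit theorem is needed, and mixing enters only through cumulants of order at most eight. The argument also shows that the original statement has to be corrected. Read as in the original proof, its hypotheses are contradictory, and read literally, they admit a counterexample. In the corrected theorem the estimator is centered at its conditional mean, the limit depends on the long-run variance of the process, and a narrow range of infill designs is excluded. We show that the change of variance and a restriction on the design are unavoidable.
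\end{abstract}

{\it Keywords and phrases:} conditional central limit theorem, long-run variance, random sampling design, spatial-temporal data, $U$-statistics

{\it AMS Classification:} 60F05, 62G20, 62M30

\section{Introduction}\label{sec1}

Large space--time data sets are often analyzed under the assumption that the covariance is the product of a spatial and a temporal factor. Checking this assumption without a parametric model requires the joint distribution of covariance estimates at several lags. Limit theorems of this kind were obtained by \citet{LGS} for strictly stationary mixing fields. Recently, \citet{BDY}, abbreviated BDY below, proposed an estimator which smooths in both space and time. Their main result (Theorem 3.1, with the variants 3.2 and 3.3) asserts asymptotic normality for almost every sequence of sampling locations, in the sense of \citet{Lahiri}.

The numerator of the estimator is a degenerate $U$-statistic of dependent data. For such statistics, \citet{FanLi} extended the martingale method of \citet{Hall} to time series. BDY carry this approach over to space and time. Their proof uses three-dimensional blocks, an auxiliary independent sample, a conditional martingale limit theorem and fifteen technical propositions and lemmas. An alternative based on Stein's method is due to \citet{Liu}. It assumes a minimal distance between locations and mixing against sets of unbounded size, and neither is available here. We know of no other proof for the estimator of BDY.

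In this paper we obtain normality from the randomness of the locations. The bandwidth is so small that the estimator uses only a sparse random selection of pairs of locations. Random selections from nearly uncorrelated variables tend to obey a central limit theorem, a principle which goes back to \citet{Sudakov} and was developed for random subsets by \citet{Bobkov}. Our key estimate is related to the duality argument in Lemma 3.1 of the latter paper. We combine it with Lindeberg's telescoping sum, revealing the points one at a time as in \citet{Hall}. For statistics of close pairs of independent points, see also \citet{JJ}.

What we prove is not the printed statement, because that statement is either empty or false. One of its hypotheses bounds the derivatives of the covariance on a region of large lags. If the lags of interest lie in this region, as the original proof supposes, then the hypotheses contradict each other. The theorem then follows in a few lines, but applies to no process. If the lags may lie outside the region, as the wording permits, there is a counterexample.

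Our theorem differs from the printed one in three respects. First, the limiting covariance is corrected. Second, we center at the conditional mean; the printed centering is recovered when the derivative bounds hold on the support of the kernel. Third, we add one condition on the design. It is automatic under domain-expanding asymptotics and in Theorems 3.2 and 3.3 of BDY, and it cannot be omitted in general. All our other assumptions follow from theirs.

Section~\ref{sec2} describes the estimator and the original statement. Section~\ref{sec3} contains the limit theorem, and Section~\ref{sec4} shows why the corrections are needed. The proofs are given in the Appendix.

\section{The covariance estimator and the original statement}\label{sec2}

\subsection{Estimation of the covariance}

Let $\{X_{(\s,t)}:(\s,t)\in\R^2\times\N\}$ be a centered, second-order stationary process with covariance $C(\h,v)=\Cov(X_{(\s,t)},X_{(\s+\h,t+v)})$, $v\ge0$. It is observed at the times $1,\dots,T$ and at the locations $\s_i=\Lambda_nx_i$, $1\le i\le n$, where $\Lambda_n=\mathrm{diag}(\lambda_n,\lambda_n\bb_n)$. For each $n$, the points $x_1,\dots,x_n$ are independent of each other and of $X$, and have a distribution $F$ with density $f$ on $[-1,1]^2$. The joint law of the locations for all $n$ is denoted by $\Q$.

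The symbols $E$, $\Cov$ and $\cum$ (joint cumulant) refer to $X$, \emph{with the locations held fixed}. The same applies to convergence in distribution, while ``a.s.'' refers to $\Q$. Constants implied by $\lesssim$ depend neither on $n$ nor on the locations.

The kernel $K\ge0$ is symmetric, supported on $[-1,1]$, non-increasing on $[0,1]$ and normalized by $\int K=1$. Let $b$ be a bandwidth and $L=Tb$. We consider a fixed number $p$ of lags $(\h_a,v_a)\in\R^2\times\N$, which may depend on $n$. With the weights
\[
k_a(x,y)=\prod_{l=1}^2K\Big(\frac{(x-y-\Lambda_n^{-1}\h_a)_l}{b}\Big),\qquad
g_a(r)=K\Big(\frac{|r|-v_a}{L}\Big)1\{r\ne0\},
\]
the estimator of $C(\h_a,v_a)$ is
\begin{equation}\label{est}
\hat C_a=\frac{\sum_{i\ne j}\sum_{t,t'=1}^Tk_a(x_i,x_j)\,g_a(t-t')\,X_{(\s_i,t)}X_{(\s_j,t')}}{\sum_{i\ne j}\sum_{t,t'=1}^Tk_a(x_i,x_j)\,g_a(t-t')} .
\end{equation}
It uses the spatial lags in the rectangle $\mathcal W_a=\h_a+b\Lambda_n[-1,1]^2$.

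\subsection{The original statement}

Put
\[
\A_l=\int f^2\,\Big(\int K^l\Big)^2,\qquad \B_l=2\int K^l .
\]
Theorem 3.1 of BDY asserts that, at each of the lags, say the first,
\begin{equation}\label{printed}
nTb^{3/2}\Big(\hat C_1-C(\h_1,v_1)-\frac{\mathbf{Bias}}{2\A_1}\Big)\xrightarrow{d}N\Big(0,\;C(0,0)^2\,\frac{\A_2\B_2}{4\A_1^2}\Big)\quad\text{a.s.},
\end{equation}
where
\[
\mathbf{Bias}=\frac1{n^2T^2b^3}\sum_{i\ne j}\sum_{t,t'}k_1(x_i,x_j)\,g_1(t-t')\;\nabla C(\h_1,v_1)\cdot\big(\s_i-\s_j-\h_1,\,|t-t'|-v_1\big).
\]
We group the hypotheses as follows. Here $\delta>0$ and $\gamma=\delta/(1+\delta)$.
\begin{itemize}
\item[(O1)] The density $f$ is bounded and bounded away from zero on a band-shaped support, for example the whole square. The sequence $\lambda_n$ increases to infinity, $\bb_n$ is non-increasing, and $T/n$ has a finite positive limit. The ratio $n/(\lambda_n^2\bb_n)$ tends to a positive constant (domain-expanding asymptotics) or to infinity (infill). Moreover, $b$ is a constant multiple of $n^{-\eta}$, and for some $\vartheta\in(0,1/3]$,
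\[
nTb^{7/2}\to0,\qquad nTb^{2+2\vartheta}\nearrow\infty,\qquad nb^\vartheta/(\lambda_n^2\bb_n)\to0 .
\]
\item[(O2)] The process has identical marginals and $C$ is twice continuously differentiable. Certain products of at most four values of $X$, among them all products of two values at distinct points, are uniformly bounded in $L^{4(1+\delta)}$.
\item[(O3)] The $\beta$-mixing coefficient between the values of $X$ on disjoint finite sets $\mathcal U,\mathcal V$ is at most $\Psi(|\mathcal U|,|\mathcal V|)\,\beta(\dist(\mathcal U,\mathcal V))$, with $\Psi$ non-decreasing and $\beta$ non-increasing. There are integers $q_n\to\infty$ and $\theta_0>0$ with
\[
nT\beta^\gamma(q_n)\to0,\qquad(q_n\log n)^6b\to0,\qquad q_n/(\lambda_n\bb_n)=o(n^{-\theta_0}).
\]
\item[(O4)] For some $e_n\to\infty$, all $\|\h_a\|$ and $v_a$ lie between two positive multiples of $e_n$. On the region
\[
\mathcal E_n=\{(\h,v):\|\h\|\ge e_n,\ v\ge e_n\}
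\]
the partial derivatives of $C$ of order $l=1,2$ are $O((\lambda_n\vee T)^{-l})$.
\item[(O5)] $\liminf_n nTb^{3/2}\min_a|C(\h_a,v_a)|>0$.
\item[(O6)] We have $\beta(0)=1$, $\beta(r+r')\lesssim\sqrt{\beta(r)\beta(r')}$ and $\sum_l(\beta^{\gamma/2}(l)+l^2\beta^\gamma(l))<\infty$. For any $r,r',s>0$ there is a constant $c'$ with $\beta^s(rr')\le c'\beta^s(r)\beta^s(r')$. Finally,
\begin{gather*}
b^{1/2}q_n^8\log^2n=o(n^3),\quad q_n^4\log T=o(n^3b^{3/2}),\quad q_n^3\log T=o(n^2b^{1/2}),\\
q_n^2=o(n\wedge b^{-1}),\qquad\big(nT(q_n\log n)^3\big)^{4(1+\delta)}\beta^\gamma(q_n)=o\big((nT)^4b^{5+2\delta}\big).
\end{gather*}
\end{itemize}
Condition (O6) is listed only so that the counterexamples can be checked against it.

\section{Asymptotic properties of the estimator}\label{sec3}

\subsection{Technical assumptions}

Let $\alpha(r)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over events $A$ and $B$ determined by the values of $X$ on two sets of at most seven points each, at distance at least $r$.

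\begin{assumption}\label{as1}
The function $C(\cdot,0)$ is continuous, $\sup_{\s,t}E|X_{(\s,t)}|^{8(1+\delta)}<\infty$, and $\alpha^\gamma(r)=O(r^{-12})$.
\end{assumption}

By mean-square continuity we may and do work with a jointly measurable version of $X$.

\begin{assumption}\label{as2}
The density $f$ is bounded, $T\asymp n$, and $b\asymp n^{-\eta}$ with $1/2<\eta<1$. The lags satisfy $\|\h_a\|\to\infty$, $\Lambda_n^{-1}\h_a\to0$ and $v_a=o(T)$.
\end{assumption}

\begin{assumption}\label{as3}
$\rho_n:=n^2b^2/(\lambda_n^2\bb_n)\to0$.
\end{assumption}

The number of pairs of locations with positive weight in \eqref{est} is of order $n^2b^2$, so $\rho_n$ measures the number of such pairs per unit area.

\begin{proposition}\label{prop}
Conditions {\rm(O1)--(O5)} imply Assumptions \ref{as1} and \ref{as2}. They also imply Assumption \ref{as3} under domain-expanding asymptotics, and whenever $\eta\ge3/5$.
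\end{proposition}

Since (O1) forces $\eta>4/7$, Assumption \ref{as3} restricts only infill designs with $4/7<\eta<3/5$. Theorems 3.2 and 3.3 of BDY require $nTb^{5/2}\to0$, that is, $\eta>4/5$. Note also that the growth of $\Psi$ remains arbitrary.

\subsection{Weak convergence}

We define the long-run variance of the time series at a single location by
\[
\Omega=\sum_{r\in\mathbb Z}C(0,|r|).
\]
With $k_a^*(x,y)=k_a(x,y)+k_a(y,x)$, let
\begin{gather*}
S_{aa'}=\frac1{2b^2}\iint k_a^*k_{a'}^*\,dF\,dF,\\
V_a=\frac1{TL}\sum_{t,t'=1}^Tg_a(t-t'),\qquad V_{aa'}=\frac1{TL}\sum_{t,t'=1}^Tg_a(t-t')g_{a'}(t-t'),
\end{gather*}
and consider the non-random matrix
\[
\Sigma_n=\Big(\frac{\Omega^2S_{aa'}V_{aa'}}{\A_1^2V_aV_{a'}}\Big)_{a,a'\le p}.
\]

\begin{theorem}\label{main}
Let Assumptions \ref{as1}--\ref{as3} hold. Then $\Sigma_n$ is bounded, and along any sequence of sample sizes on which $\Sigma_n\to\Sigma$,
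\[
nTb^{3/2}\big(\hat C_a-E\hat C_a\big)_{a\le p}\xrightarrow{d}N(0,\Sigma)\quad\text{a.s.}
\]
If $0\notin\mathcal W_a$ and $\min(1,v_a/L)\to\kappa$, then the $a$th diagonal entry of $\Sigma_n$ converges to
\begin{equation}\label{tau}
\tau_\kappa^2=\Omega^2\,\frac{\A_2\int_{-\kappa}^1K^2}{2\A_1^2\big(\int_{-\kappa}^1K\big)^2}.
\end{equation}
In particular, $\tau_1^2=\Omega^2\A_2\B_2/(4\A_1^2)$ and $\tau_0^2=2\tau_1^2$.
\end{theorem}

The bias expansion of BDY applies the derivative bounds of (O4) on the whole support of the kernel, and it makes no use of (O5). In that setting we recover their centering and their kernel constant.

\begin{corollary}\label{cor}
Let {\rm(O1)--(O4)} and Assumptions \ref{as2} and \ref{as3} hold, and let $\mathcal W_1\times[v_1-L,v_1+L]\subset\mathcal E_n$. Then \eqref{printed} holds with $\Omega$ in place of $C(0,0)$, with or without the term $\mathbf{Bias}$. If the time series at a single location is uncorrelated, \eqref{printed} holds as printed.
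\end{corollary}

\begin{remark}
Since $L\to\infty$, the sum over $t,t'$ in \eqref{est} behaves like a lag-window estimate of a cross-spectrum at frequency zero. The appearance of $\Omega$ is therefore what spectral theory suggests \citep[compare][]{Rosenblatt}. In BDY the autocovariances are lost in the proof of Proposition C.2. There the product $k_a(x_i,x_j)k_a(x_i,x_{j'})$ is counted with order $b^4$ even for $j=j'$, where its mean has order $b^2$.

The same effect rules out the diagonal limiting covariance in their Theorem 3.3. If $\h_1=\h_2$ and $v_1,v_2=o(L)$, as for logarithmically growing lags, then $V_1,V_2\to1$ and $V_{11},V_{12},V_{22}\to\int K^2$. Hence the first two coordinates of the limit coincide. We do not pursue the consequences for the tests of separability.
\end{remark}

\section{Why the original statement must be modified}\label{sec4}

Condition (O4) leaves open whether the lags belong to $\mathcal E_n$. Parts (a) and (b) of the next result deal with the two possibilities, and part (c) concerns Assumption \ref{as3}.

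\begin{theorem}\label{neg}
\
\begin{itemize}
\item[(a)] If {\rm(O1)--(O4)} hold and $(\h_1,v_1)\in\mathcal E_n$ for infinitely many $n$, then {\rm(O5)} fails.
\item[(b)] There are a strictly stationary process and a design satisfying {\rm(O1)--(O6)} and $nTb^{5/2}\to0$ for which \eqref{printed} is false. It remains false if the centering is replaced by any other function of the locations.
\item[(c)] For the same process there is a design satisfying {\rm(O1)--(O6)}, with $\rho_n\to\infty$, for which $nTb^{3/2}(\hat C_1-E\hat C_1)$ does not converge in distribution a.s.
\end{itemize}
\end{theorem}

In contrast, the hypotheses of Corollary \ref{cor} can be met. It suffices to take the example constructed for part (b) with the lag $\h_1=(0,3\log n)$, $v_1=\lceil2L\rceil$. The proof of the corollary shows, however, that in its setting $C(\h_1,v_1)$ is of smaller order than $1/(nTb^{3/2})$.

\begin{thebibliography}{99}
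\bibitem[Freedman(1973)]{Freedman} Freedman, D. (1973). Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. {\it Ann. Probab.} 1, 910--925.
\end{thebibliography}

\section*{Appendix}

The proof of Theorem \ref{main} consists of Section \ref{pfmain} and the three lemmas of Appendix \ref{tech}. The remaining sections compare the result with the original statement.

\appendix
\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

Put $\eps=1/(nb)$. By Assumption \ref{as2}, each of $\eps$, $nb^2$ and $1/L$ is bounded by a negative power of $n$. Estimates involving $x_1,\dots,x_n$ are meant to hold a.s.\ for all large $n$.

\medskip\noindent
\textbf{Step 1 (reduction to a sum over pairs).}
Since $f\in L^2$, the density of $x_1-x_2$ is continuous, with value $\int f^2$ at the origin. Moreover, $K$ has bounded variation and $v_a+L=o(T)$. With $\kappa_a=\min(1,v_a/L)$, a substitution and a Riemann sum therefore give, for $l=1,2$,
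\begin{equation}\label{const}
\frac1{b^2}\iint k_a^l\,dF\,dF\to\A_l,\qquad\frac1{TL}\sum_{t,t'}g_a^l(t-t')=2\int_{-\kappa_a}^1K^l+o(1).
\end{equation}
Hence $V_a\ge1+o(1)$ and $\Sigma_n$ is bounded. If the convex set $\mathcal W_a$ misses the origin, then $k_a(x,y)k_a(y,x)=0$. In this case $S_{aa}\to\A_2$, and \eqref{tau} follows.

Define the centered variables
\begin{equation}\label{Y}
Y_a(x,y)=\frac1{\sqrt{TL}}\sum_{t,t'=1}^Tg_a(t-t')\big(X_{(\Lambda_nx,t)}X_{(\Lambda_ny,t')}-E[X_{(\Lambda_nx,t)}X_{(\Lambda_ny,t')}]\big),
\end{equation}
which are symmetric in $x$ and $y$. Then $nTb^{3/2}(\hat C_a-E\hat C_a)=U_a\A_1/N_a$, where
\[
U_a=\frac{\eps}{\A_1V_a}\sum_{j<m}k_a^*(x_m,x_j)Y_a(x_m,x_j),\qquad N_a=\eps^2\sum_{j<m}k_a^*(x_m,x_j).
\]
Lemma \ref{pairs} and \eqref{const} give $N_a\to\A_1$, so it suffices to treat $(U_a)_{a\le p}$. Fix $u\in\R^p$ and write
\[
\sum_au_aU_a=\eps\sum_{j<m}H(x_m,x_j),\qquad H=\sum_a\frac{u_a}{\A_1V_a}\,k_a^*Y_a .
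\]
Let $W$ be the union of the $2p$ squares $\pm\Lambda_n^{-1}\mathcal W_a$, and put
\[
w(x,y)=1\{x-y\in W\},\qquad\theta(x,y;x',y')=\big(1+\dist(\Lambda_n\{x,y\},\Lambda_n\{x',y'\})\big)^{-4}.
\]
For centered variables, $\Cov(A^2,B^2)=\cum(A,A,B,B)+2\Cov(A,B)^2$. Thus Lemma \ref{cumul}(a) yields, for $r=1,2$,
\begin{equation}\label{orth}
\begin{gathered}
EH^4(x,y)\lesssim w(x,y),\\
|\Cov(H^r(x,y),H^r(x',y'))|\lesssim w(x,y)\,w(x',y')\,\theta(x,y;x',y').
\end{gathered}
\end{equation}

\medskip\noindent
\textbf{Step 2 (adding one location at a time).}
For $1\le m\le n$ let
\[
\Delta_m=\eps\sum_{j=1}^{m-1}H(x_m,x_j),\quad\sigma_m^2=\eps^2\sum_{j=1}^{m-1}EH^2(x_m,x_j),\quad d_m=\sum_{j=1}^{m-1}w(x_m,x_j),
\]
and $Z_m=\exp(\ii(\Delta_1+\dots+\Delta_m))$, $Z_0=1$. By Lemma \ref{pairs}, $d_m\lesssim1$ uniformly in $m$ and in the value of $x_m$, and $\eps^2\sum_md_m\lesssim1$. Consequently $\max_m\sigma_m^2\lesssim\eps^2$ and $\sum_m\sigma_m^2\lesssim1$.

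Write $H^{[r]}=H^r-EH^r$. We expand $e^{\ii\Delta_m}$ to second order and separate the diagonal terms of $\Delta_m^2$ from the others. By the first bound in \eqref{orth},
\[
\big|EZ_m-(1-\sigma_m^2/2)EZ_{m-1}\big|=\big|E[Z_{m-1}(e^{\ii\Delta_m}-1+\sigma_m^2/2)]\big|\lesssim\xi_m+\zeta_m+\eps^3d_m,
\]
where
\[
\xi_m=\eps\sum_{r=1}^2\sum_{j=1}^{m-1}\big|E[Z_{m-1}H^{[r]}(x_m,x_j)]\big|,\qquad\zeta_m=\eps^2d_m(d_m-1).
\]
Since $0\le1-\sigma_m^2/2\le1$ and $\sum_m\sigma_m^4\to0$, iteration gives
\begin{equation}\label{tele}
\Big|EZ_n-\exp\Big(-\frac12\sum_m\sigma_m^2\Big)\Big|\lesssim\sum_m\xi_m+\sum_m\zeta_m+o(1).
\end{equation}
Both $\xi_m$ and $\zeta_m$ are non-negative functions of $x_1,\dots,x_m$, and are $\lesssim\eps$ for every value of $x_m$. Let a bar denote integration of $x_m$ with respect to $F$. By Lemma \ref{conc}, the right-hand side of \eqref{tele} tends to zero as soon as $\sum_m\bar\xi_m\to0$ and $\sum_m\bar\zeta_m\to0$. The second relation follows from Lemma \ref{pairs}(a), applied to $W-W$:
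\[
\sum_m\bar\zeta_m\lesssim n\,\eps^2b^2\,\#\{(j,l):x_j-x_l\in W-W\}.
\]
Indeed, only the couples with $j\ne l$ occur in $\zeta_m$, and by part (b) of the same lemma their number is $\lesssim\eps^{-2}$. Hence $\sum_m\bar\zeta_m\lesssim nb^2\to0$.

\medskip\noindent
\textbf{Step 3 (the main error term).}
The variable $Z_{m-1}$ has modulus one and does not depend on $x_m$. Fix $r$ and $x_1,\dots,x_{m-1}$, and choose measurable phases $\omega_j(x)$ of modulus one such that $\omega_j(x)E[Z_{m-1}H^{[r]}(x,x_j)]\ge0$. Then
\[
\sum_{j=1}^{m-1}\int\big|E[Z_{m-1}H^{[r]}(x,x_j)]\big|\,dF(x)=E[Z_{m-1}G]\le(E|G|^2)^{1/2},
\]
where $G=\sum_{j<m}\int\omega_j(x)H^{[r]}(x,x_j)\,dF(x)$. By \eqref{orth},
\[
E|G|^2\lesssim b^4\sum_{j,l=1}^n\Theta(x_j,x_l),\qquad\Theta(y,y')=\frac1{b^4}\int_W\int_W\theta(y+z,y;y'+z',y')\,dz\,dz'.
\]
Summing over $m$ and using $n\eps b^2=b$, we obtain
\begin{equation}\label{key}
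\sum_m\bar\xi_m\lesssim\Big(b^2\sum_{j,l=1}^n\Theta(x_j,x_l)\Big)^{1/2}.
\end{equation}

The function $\Theta$ is symmetric and $\Theta\lesssim1$, so the terms with $j=l$ contribute $O(nb^2)$ to the bracket. As a function of $y$, the integrand of $\Theta$ is at most a sum of four translates of $(1+\|\Lambda_ny\|)^{-4}$. Therefore $\int\Theta(y,y')\,dF(y)\lesssim1/(\lambda_n^2\bb_n)$. The variables $b^2\sum_{j<m}\Theta(x_m,x_j)$ are thus $\lesssim nb^2$, and their integrals over $x_m$ have sum $\lesssim\rho_n$. By Lemma \ref{conc} and Assumption \ref{as3}, the right-hand side of \eqref{key} tends to zero.

\medskip\noindent
\textbf{Step 4 (the variance).}
Lemmas \ref{pairs}(b) and \ref{cumul}(b) give
\begin{align*}
\sum_m\sigma_m^2&=\frac1{2b^2}\iint EH^2\,dF\,dF+o(1)\\
&=u^\top\Sigma_nu+O\Big(\sum_a\int_{[-1,1]^2}(1+\|\h_a+b\Lambda_nz\|)^{-4}dz\Big)+o(1).
\end{align*}
For real $h$ with $|h|\ge1$ we have $\int_{-1}^1(1+|h+\mu z|)^{-4}dz\lesssim1/|h|$ uniformly in $\mu>0$, as the cases $\mu\le|h|/2$ and $\mu>|h|/2$ show. Applied to the larger coordinate of $\h_a$, this proves that the error term tends to zero.

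By \eqref{tele}, $E\exp(\ii\sum_au_aU_a)-\exp(-u^\top\Sigma_nu/2)\to0$ a.s.\ for each $u$. By Fubini's theorem, a.s.\ this holds for Lebesgue-almost all $u$, which suffices in L\'evy's continuity theorem. \qed

\subsection{Proof of Proposition \ref{prop}}\label{pfprop}

Condition (O1) gives $4/7<\eta<1$. Since $C$ is continuous, $X_{(\s',t)}\to X_{(\s,t)}$ with probability one along some sequence $\s'\to\s$, $\s'\ne\s$. Fatou's lemma and (O2) then bound $E|X_{(\s,t)}|^{8(1+\delta)}$. By (O3), $q_n\le n^{1/6}$ for large $n$, so $\beta^\gamma(n^{1/6})\lesssim n^{-2}$. By monotonicity $\beta^\gamma(r)\lesssim r^{-12}$, and $\alpha\le\Psi(7,7)\beta$. Thus (O1)--(O3) imply Assumption \ref{as1}. Together with \eqref{dav} below they also imply
\begin{equation}\label{far}
|C(\h,v)|\lesssim\beta^\gamma(q_n)\lesssim n^{-2}\qquad\text{if }v\in\N\text{ and }\|(\h,v)\|\ge q_n.
\end{equation}
Hence (O5) forces $\|(\h_a,v_a)\|<q_n$ for large $n$. Now (O3) gives $\Lambda_n^{-1}\h_a\to0$ and $v_a=o(T)$, while (O4) gives $\|\h_a\|\to\infty$. Finally, $\rho_n\asymp nb^2\to0$ under domain-expanding asymptotics, and in general $\rho_n=o(nb^{2-\vartheta})=o(nb^{5/3})$. \qed

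\subsection{Proof of Theorem \ref{neg}(a) and Corollary \ref{cor}}

Assume (O1)--(O4), and let $z=(\h,v)\in\mathcal E_n$ with $v\in\N$. Take any coordinate vector $\mathbf e$ of $\R^3$, with its sign chosen so that $z\cdot\mathbf e\ge0$. The ray $z+r\mathbf e$, $r\ge0$, stays in $\mathcal E_n$, and $\|z+r\mathbf e\|\ge r$. So $\phi(r)=C(z+r\mathbf e)$ satisfies $|\phi''|\lesssim n^{-2}$ by (O4), and $|\phi(q_n)|+|\phi(2q_n)|\lesssim n^{-2}$ by \eqref{far}. Taylor's formula gives $\phi(0)+jq_n\phi'(0)=O(q_n^2n^{-2})$ for $j=1,2$. Therefore
\begin{equation}\label{flat}
nTb^{3/2}|C(z)|\lesssim q_n^2b^{3/2}\to0,\qquad\|\nabla C(z)\|\lesssim q_nn^{-2},
\end{equation}
uniformly in such $z$. The first bound proves Theorem \ref{neg}(a).

In the setting of the corollary, Assumption \ref{as1} holds by Section \ref{pfprop}. Moreover $0\notin\mathcal W_1$ and $v_1\ge L$, so Theorem \ref{main} applies with limiting variance $\tau_1^2$. The mean $E\hat C_1$ is a weighted average of the values $C(\pm(\s_i-\s_j),|t-t'|)$ at points of $\mathcal E_n$. By \eqref{flat}, both $E\hat C_1$ and $C(\h_1,v_1)$ are $o(1/(nTb^{3/2}))$.

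The weights in $\mathbf{Bias}$ add up to $N_1V_1\lesssim1$. Since $\lambda_n^2\bb_n\lesssim n$ and $\lambda_n\bb_n\to\infty$, we have $\lambda_n\lesssim n$, so all displacements occurring there are $\lesssim nb$. Hence $nTb^{3/2}|\mathbf{Bias}|\lesssim(q_nb^{1/2})(nb^2)\to0$. \qed

\subsection{Proof of Theorem \ref{neg}(b) and (c)}

\textbf{Step 1 (the process).}
Let $\psi$ be a smooth function on $\R^3$ which is positive for $\|z\|<1/2$ and zero elsewhere. For $R=1,2,\dots$ take independent Poisson processes $\Pi_R$ on $\R^3$ with intensities $e^{-R}R^{-3}$. Attach independent symmetric signs $\varsigma_y$ to all their points, and define the shot noise
\[
X_z=\sum_{R\ge1}\sum_{y\in\Pi_R}\varsigma_y\,\psi\big((z-y)/R\big).
\]
Each summand is supported on a ball of diameter $R$. The number of balls of diameter at least $r$ which contain a given point is Poisson distributed, with mean at most $\frac\pi6\sum_{R\ge r}e^{-R}\le e^{-r}$. So $X$ is strictly stationary and centered, and has moments of all orders.

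Let $\mathcal U,\mathcal V$ be finite sets at distance $r$. Deleting the balls which meet $\mathcal U$ makes the values on $\mathcal V$ independent of the original values on $\mathcal U$, and changes them with probability at most $|\mathcal U|e^{-r}$. The mixing bound in (O3) therefore holds with $\Psi(k,l)=2k$ and $\beta(r)=e^{-r}$.

By Campbell's formula, all cumulants of $X$ of even order are non-negative, and
\[
C(z)=\sum_{R\ge1}e^{-R}\chi(z/R),\qquad\chi(z)=\int\psi(y)\psi(y+z)\,dy.
\]
The function $\chi$ is smooth, positive for $\|z\|<1$ and zero elsewhere. Hence $C$ is smooth, its first and second derivatives are $O(e^{-\|z\|})$, and $C(z)\gtrsim e^{-2\|z\|}$. In particular $\Omega>C(0,0)>0$.

\medskip\noindent
\textbf{Step 2 (the designs).}
Let $f$ be uniform on $[-1,1]^2$, $T=n$, $\bb_n=1$, $\delta=1$, $p=1$, and
\[
e_n=2\log n,\qquad v_1=\lceil\tfrac14\log n\rceil,\qquad\h_1=(0,v_1).
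\]
For part (b) take $\lambda_n=n^{1/2}$, $b=n^{-5/6}$ and $\vartheta=1/10$. For part (c) take $\lambda_n=n^{0.41}$, $b=n^{-0.58}$ and $\vartheta=1/3$.

In both cases (O1) and (O2) hold. So do (O3) and (O6), with $q_n=\lceil M\log n\rceil$ and a large constant $M$. On $\mathcal E_n$ the derivatives of $C$ are $O(n^{-2})$, which gives (O4). Finally, $C(\h_1,v_1)\gtrsim n^{-\sqrt2/2}$ and $nTb^{3/2}\ge n^{3/4}$, which gives (O5).

\medskip\noindent
\textbf{Step 3 (part (b)).}
Here $nTb^{5/2}=n^{-1/12}$. By Proposition \ref{prop}, Theorem \ref{main} applies, with $0\notin\mathcal W_1$ and $\kappa=0$. The limiting variance $\tau_0^2=\Omega^2\A_2\B_2/(2\A_1^2)$ is more than twice the variance in \eqref{printed}. A change of centering leaves the modulus of the conditional characteristic function unchanged, so it cannot remove this discrepancy.

\medskip\noindent
\textbf{Step 4 (part (c)).}
Here $\rho_n=n^{0.02}$. Step 1 of Section \ref{pfmain} did not use Assumption \ref{as3}, and we keep its notation, with $u=1$. Let
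\[
\tilde U=\eps\binom n2\iint H\,dF\,dF
\]
be the mean of $U_1$ over the locations. Given $X$, terms of $U_1$ with disjoint pairs of indices are independent. By \eqref{orth}, the second moment of $U_1-\tilde U$ under the joint law of process and locations is thus $\lesssim\eps^2(n^2b^2+n^3b^4)\lesssim1$.

All terms in the cumulant expansion of $\Cov(Y_1(x,y),Y_1(x',y'))$ are non-negative. Keeping only those with matching times, we find
\[
\Cov(Y_1(x,y),Y_1(x',y'))\ge V_{11}\,C(\lambda_n(x'-x),0)\,C(\lambda_n(y'-y),0).
\]
Since $\lambda_nb\to0$, this is $\gtrsim1$ when $k_1(x,y)k_1(x',y')>0$ and $\lambda_n\|x-x'\|\le1$. It follows that $\Var\tilde U\gtrsim\eps^2n^4b^4\lambda_n^{-2}=\rho_n$.

Next consider four independent pairs $\lambda_n\{y,y+z\}$, with $(y,z)$ uniform on $[-1,1]^2\times W$. Let $D$ be the largest distance between two complementary non-empty groups of these pairs. If $D\le r$, the four pairs are joined by a tree with links of length at most $r$, an event of probability $\lesssim(r/\lambda_n)^6$. Hence $(1+D)^{-4}$ has mean $\lesssim\lambda_n^{-4}$, and Lemma \ref{cumul}(a) gives
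\[
|\cum(\tilde U,\tilde U,\tilde U,\tilde U)|\lesssim(\eps n^2b^2)^4\lambda_n^{-4}=\rho_n^2 .
\]
Thus $E\tilde U^4\lesssim(E\tilde U^2)^2$. By the Paley--Zygmund inequality there is $c>0$ such that $|U_1|\ge c\sqrt{\rho_n}$ with joint probability at least $c$, for all large $n$. If $U_1$ converged in distribution a.s., this probability would tend to zero by dominated convergence. Since $N_1\to\A_1$, the claim follows. \qed

\section{Technical results}\label{tech}

Only Assumptions \ref{as1} and \ref{as2} are used in this section. The first lemma is a standard exponential estimate \citep[compare][]{Freedman}.

\begin{lemma}\label{conc}
For each $n$ and $m\le n$, let $\xi_m=\xi_{m,n}(x_1,\dots,x_m)\ge0$ and $\bar\xi_m=\int\xi_m\,dF(x_m)$. Let $c_n>0$ be constants with $c_n\log n\to0$. Suppose that a.s.\ $\sum_m\bar\xi_m=O(1)$ and $\max_m\sup_{x_m}\xi_m\le c_n$ for large $n$. Then $\sum_m(\xi_m-\bar\xi_m)\to0$ a.s.
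\end{lemma}

\begin{proof}
Replacing $\xi_m$ by $\xi_m\wedge c_n$ a.s.\ changes neither sum for large $n$. For $|s|\le1$ and $0\le y\le1$ we have $e^{sy}\le1+(s+s^2)y$. Integrating out $x_n,\dots,x_1$ in turn, we see that
\[
\exp\Big(\frac1{c_n}\sum_m\big(s(\xi_m-\bar\xi_m)-s^2\bar\xi_m\big)\Big)
\]
has $\Q$-mean at most one. Take $s=\pm\sqrt{c_n\log n}$. By Markov's inequality, $|\sum_m(\xi_m-\bar\xi_m)|\le|s|(\sum_m\bar\xi_m+2)$ outside an event of probability $2n^{-2}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{lemma}\label{pairs}
Let $W=-W$ be a non-random union of a bounded number of squares with sides parallel to the axes and of length at most $4b$.
\begin{itemize}
\item[(a)] A.s.\ for large $n$, $\sup_x\#\{j:x-x_j\in W\}\lesssim1$.
\item[(b)] If $G=G_n$ is non-random and symmetric with $0\le G(x,y)\lesssim1\{x-y\in W\}$, then
\[
\eps^2\sum_{1\le j<m\le n}G(x_m,x_j)=\frac1{2b^2}\iint G\,dF\,dF+o(1)=O(1)\quad\text{a.s.}
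\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Cover $[-1,1]^2$ by a grid of $O(b^{-2})$ cells of side $b$. The probability that some cell contains at least $M$ points is $O(b^{-2}(nb^2)^M)$. Since $\eta>1/2$, this is summable for a large constant $M$. Every translate of $W$ meets a bounded number of cells.

(b) Put $\bar G(y)=\int G(x,y)\,dF(x)\lesssim b^2$. By (a), Lemma \ref{conc} applies to $\xi_m=\eps^2\sum_{j<m}G(x_m,x_j)\lesssim\eps^2$. Up to $o(1)$, it replaces the left-hand side by $\sum_j\eps^2(n-j)\bar G(x_j)$. The terms of this sum are $\lesssim1/n$, and a second application replaces it by $\eps^2\binom n2\iint G\,dF\,dF$.
\end{proof}

The last lemma uses two classical facts. By the inequality of \citet{Davydov}, random variables $A,B$ whose $\sigma$-fields have strong mixing coefficient $\alpha$ satisfy
\begin{equation}\label{dav}
|\Cov(A,B)|\le12\,\alpha^{1-1/q-1/q'}\|A\|_q\|B\|_{q'},\qquad1/q+1/q'<1.
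\end{equation}
By the formula of \citet{LS},
\begin{equation}\label{ls}
\cum(A_1A_2,\dots,A_{2k-1}A_{2k})=\sum_\pi\prod_{I\in\pi}\cum(A_i:i\in I).
\end{equation}
The sum runs over the partitions $\pi$ of $\{1,\dots,2k\}$ for which the following graph is connected: its vertices are the classes of $\pi$, and its $l$th edge joins the classes of $2l-1$ and $2l$.

\begin{lemma}\label{cumul}
The variables \eqref{Y} satisfy the following bounds, uniformly in all arguments.
\begin{itemize}
\item[(a)] Let $k\in\{2,4\}$. If the pairs $\Lambda_n\{y_l,y_l'\}$, $l\le k$, can be split into two non-empty groups at distance at least $D\ge0$, then
\[
\big|\cum\big(Y_{a_1}(y_1,y_1'),\dots,Y_{a_k}(y_k,y_k')\big)\big|\lesssim(1+D)^{-4}.
\]
\item[(b)] $\Cov(Y_a(x,y),Y_{a'}(x,y))=\Omega^2V_{aa'}+O\big(L^{-1}+(1+\|\Lambda_n(x-y)\|)^{-4}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_j\in\R^2\times\N$, $2\le j\le8$, be points of diameter $r$. If $r>0$, they can be split into two groups at distance at least $r/7$. Replacing the values of $X$ on one group by an independent copy makes the joint cumulant zero. By \eqref{dav} and H\"older's inequality, it changes each mixed moment by $O(\alpha^\gamma(r/7))$. The cumulant is a polynomial in these bounded moments. Hence, also for $r=0$,
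\begin{equation}\label{decay}
|\cum(X_{z_1},\dots,X_{z_j})|\lesssim(1+r)^{-12}\le(1+r_{\rm space})^{-4}(1+r_{\rm time})^{-8},
\end{equation}
where $r_{\rm space}$ and $r_{\rm time}$ are the spatial and temporal diameters. When one time is fixed, the last factor has a bounded sum over the other $j-1\le7$ times.

(a) Insert \eqref{Y} and \eqref{ls}, and fix a partition $\pi$. Since $X$ is centered, we may assume that $\pi$ has no singletons, and so at most $k$ classes. By connectedness some class contains points of both groups, which gives the factor $(1+D)^{-4}$ in \eqref{decay}. Choose a spanning tree of the graph and bound the weights $g_a$ on all other edges by $K(0)$. Now sum over the times, starting from the leaves. Each class contributes $O(1)$, each tree edge contributes $\sum_rg_a(r)\lesssim L$, and one time in the root remains free. The total is
\[
\lesssim(TL)^{-k/2}\,TL^{k-1}(1+D)^{-4}=b^{k/2-1}(1+D)^{-4}.
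\]

(b) For $k=2$ three partitions remain. By the count just given, the one with a single class contributes $O(1/L)$, and the one which pairs $x$ with $y$ contributes $O((1+\|\Lambda_n(x-y)\|)^{-4})$. The third contributes
\[
\sum_{r,r'\in\mathbb Z}C(0,|r|)\,C(0,|r'|)\cdot\frac1{TL}\sum_{t,t'}g_a(t-t')\,g_{a'}(t-t'+r-r'),
\]
where $t,t',t+r,t'+r'\in\{1,\dots,T\}$. The total variation of $g_{a'}$ is bounded uniformly in $n$, so the normalized inner sum equals $V_{aa'}+O((|r|+|r'|)/L)$. Since $|C(0,|r|)|\lesssim(1+|r|)^{-12}$, the claim follows.
\end{proof}

\end{document}
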